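# A short proof that the modular quadratic Wasserstein distance is a metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duvenhage proved that a finite generating set of a von Neumann algebra, closed under adjoints, defines a quadratic Wasserstein metric on the faithful normal states. We give a short proof from the definitions. The triangle inequality follows from one application of the Cauchy–Schwarz inequality, and separation of points follows from the Leibniz rule. No relative tensor products, optimal plans or multiplicative domains are needed. A few more lines show that the generating set need not be closed under adjoints.

## 1. Introduction

### 1.1. The theorem

Inner products are linear in the second variable. Let $A\subset B(G)$ be a $\sigma$-finite von Neumann algebra in standard form, and let $\mathfrak F(A)$ be its set of faithful normal states. Each $\mu\in\mathfrak F(A)$ is the vector state of a vector $\Lambda_\mu$ such that $A\Lambda_\mu$ and $A'\Lambda_\mu$ are dense in $G$.

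The Tomita–Takesaki theorem [4, §2.5] provides an antiunitary involution $J_\mu$ and an injective positive self-adjoint operator $\Delta_\mu$. Both fix $\Lambda_\mu$, and for $a\in A$ and $t\in\mathbb R$,
$$
J_\mu\Delta_\mu^{1/2}a\Lambda_\mu=a^*\Lambda_\mu,\qquad J_\mu AJ_\mu=A',\qquad \Delta_\mu^{it}A\Delta_\mu^{-it}=A. \tag{1}
$$

A *transport plan* from $\mu$ to $\nu$ is a state $\omega$ on the algebraic tensor product $A\odot A'$ with marginals
$$
\omega(a\otimes1)=\mu(a),\qquad \omega(1\otimes b')=\langle\Lambda_\nu,b'\Lambda_\nu\rangle .
$$
It is *modular* if, for all $a\in A$, $b'\in A'$ and $t\in\mathbb R$,
$$
\omega(\Delta_\mu^{it}a\Delta_\mu^{-it}\otimes b')=\omega(a\otimes\Delta_\nu^{-it}b'\Delta_\nu^{it}). \tag{2}
$$
The set $T_\sigma(\mu,\nu)$ of modular plans is nonempty, since it contains the product of the two marginals.

Let $(H,\pi_\omega,\Omega)$ be the GNS representation of a plan $\omega$. It acts by bounded operators, because $A\odot A'$ is spanned by unitaries. Put $\pi(a)=\pi_\omega(a\otimes1)$ and $\pi'(b')=\pi_\omega(1\otimes b')$. By the marginal conditions,
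$$
Ua\Lambda_\mu=\pi(a)\Omega,\qquad Vb'\Lambda_\nu=\pi'(b')\Omega
$$
define isometries $U,V:G\to H$. They satisfy
$$
U\Lambda_\mu=\Omega=V\Lambda_\nu,\qquad Vb'=\pi'(b')V. \tag{3}
$$
Given $k_1,\dots,k_n\in A$, define
$$
I(\omega)=\sum_{l=1}^n\|Uk_l\Lambda_\mu-Vk_l\Lambda_\nu\|^2,\qquad
W_2(\mu,\nu)=\inf_{\omega\in T_\sigma(\mu,\nu)}I(\omega)^{1/2}. \tag{4}
$$

These are the definitions of [7, §§2–3]. There $V$ is called $u_\nu$, and the two vectors in (4) are written $\pi^\omega_\mu(k_l)\Omega$ and $\pi^\omega_\nu(k_l)\Omega$. Condition (2) is the balance condition of [7], with the dual of the modular automorphism written out.

**Theorem 1** (Duvenhage [7, Theorem 6.5]). *Suppose that $k_1,\dots,k_n$ generate $A$ as a von Neumann algebra and that $\{k_1^*,\dots,k_n^*\}=\{k_1,\dots,k_n\}$. Then $W_2$ is a metric on $\mathfrak F(A)$.*

### 1.2. Previous proofs

The proof in [7] starts from the correspondence between plans and normal unital completely positive maps [10]. It then has three parts.

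* **Triangle inequality.** The GNS spaces of two plans are made into normal bimodules, using [2], and glued by Connes' relative tensor product. The GNS space of the composite plan is then identified inside this product. This parallels the use of amalgamated free products by Biane and Voiculescu [3].
* **Symmetry.** Plans are reversed using the Accardi–Cecchini duality theory for completely positive maps [1].
* **Separation.** An optimal plan is produced by weak\* compactness on the maximal C\*-tensor product and an approximation argument. Kadison's inequality, Choi's multiplicative domain theorem [6] and normality then show that a plan of zero cost corresponds to the identity map.

The later extensions to dynamical systems [8, 9] follow the same route, and I know of no simpler proof in the literature. For a different cost, on $B(\mathcal H)$, Wirth [12] proves a triangle inequality by combining an integral representation with a gluing of Kraus decompositions.

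### 1.3. What is new

Section 2 proves Theorem 1 in full. Beyond (1), it uses only the GNS construction, the spectral theorem and the bicommutant theorem. There are two main simplifications.

1. The gluing construction is replaced by identity (9), which holds for arbitrary Hilbert space contractions.
2. Separation is proved directly on a minimizing sequence by the Leibniz rule (10). This removes both the existence theorem for optimal plans and the analysis of plans of zero cost.

At no point must a map or a representation be shown to be normal. The method also gives a stronger result, proved in Section 3, which to my knowledge is new.

**Theorem 2.** *Theorem 1 holds without the assumption $\{k_1^*,\dots,k_n^*\}=\{k_1,\dots,k_n\}$.*

The facts in Step 1 below are known [1, 2, 7, 10], and symmetry rests on the same relation $J_\nu K=KJ_\mu$ as in [7]. I prove these facts directly, so that no work is left to citations. Step 3 was suggested by the dilation proof of the multiplicative domain theorem [5, §1.5] and by Korovkin-type theorems [11].

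## 2. Proof of Theorem 1

### Step 1. Plans as contractions

For a plan $\omega$ from $\mu$ to $\nu$, put
$$
K=V^*U,\qquad E(a)=V^*\pi(a)V .
$$
Then $K$ is a contraction on $G$, and $E(a^*)=E(a)^*$. By (3) and its adjoint, $E(a)$ commutes with $A'$, so $E(a)\in A$. Also by (3),
$$
Ka\Lambda_\mu=E(a)\Lambda_\nu,\qquad
\omega(a\otimes b')=\langle\Lambda_\nu,b'Ka\Lambda_\mu\rangle. \tag{5}
$$
Since $A\Lambda_\mu$ and $A'\Lambda_\nu$ are dense, the second formula determines $K$. It also shows that (2) is equivalent to $K\Delta_\mu^{it}=\Delta_\nu^{it}K$.

Let $\mathcal K(\mu,\nu)$ be the set of contractions obtained in this way from modular plans. Thus a bounded operator $K$ belongs to $\mathcal K(\mu,\nu)$ exactly when
$$
K\Lambda_\mu=\Lambda_\nu,\qquad K^*\Lambda_\nu=\Lambda_\mu,\qquad K\Delta_\mu^{it}=\Delta_\nu^{it}K\quad(t\in\mathbb R), \tag{6}
$$
and the functional $\omega_K(a\otimes b')=\langle\Lambda_\nu,b'Ka\Lambda_\mu\rangle$ is positive. The first two equations in (6) are the marginal conditions.

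**Lemma.** *Let $K\in\mathcal K(\mu,\nu)$ and $L\in\mathcal K(\nu,\xi)$. Then*
$$
1\in\mathcal K(\mu,\mu),\qquad LK\in\mathcal K(\mu,\xi),\qquad K^*\in\mathcal K(\nu,\mu).
$$

*Proof.* In each case (6) is immediate, so only positivity needs checking.

*Identity.* The functional $\omega_1$ is a vector state of the representation $a\otimes b'\mapsto ab'$.

*Product.* By (5), $\omega_{LK}(a\otimes c')=\omega_L(E(a)\otimes c')$, where $E$ is the map associated with $K$. Let $s=\sum_{i=1}^m a_i\otimes c_i'$. The matrix with entries
$$
E(a_i^*a_j)=(\pi(a_i)V)^*(\pi(a_j)V)
$$
is positive in $M_m(A)$. Hence $E(a_i^*a_j)=\sum_r b_{ri}^*b_{rj}$ for some $[b_{rj}]\in M_m(A)$. With $s_r=\sum_j b_{rj}\otimes c_j'$, we get
$$
\omega_{LK}(s^*s)=\sum_r\omega_L(s_r^*s_r)\ge0 .
$$

*Adjoint.* By (6) and the spectral theorem, $K$ intertwines the spectral projections of $\Delta_\mu$ and $\Delta_\nu$. Hence $K\Delta_\mu^{1/2}\subset\Delta_\nu^{1/2}K$. By (1) and (5),
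$$
J_\nu KJ_\mu\,a^*\Lambda_\mu
=J_\nu K\Delta_\mu^{1/2}a\Lambda_\mu
=J_\nu\Delta_\nu^{1/2}E(a)\Lambda_\nu
=E(a)^*\Lambda_\nu
=Ka^*\Lambda_\mu .
$$
So $J_\nu KJ_\mu=K$. For $b\in A$ and $a'\in A'$ it follows that
$$
\begin{aligned}
\omega_{K^*}(b\otimes a')
&=\langle b^*Ka'^*\Lambda_\mu,\Lambda_\nu\rangle
=\langle\Lambda_\nu,J_\nu b^*Ka'^*\Lambda_\mu\rangle\\
&=\omega_K(J_\mu a'^*J_\mu\otimes J_\nu b^*J_\nu).
\end{aligned}
$$
The linear map $\theta(b\otimes a')=J_\mu a'^*J_\mu\otimes J_\nu b^*J_\nu$ on $A\odot A'$ preserves adjoints and reverses products. Therefore $\omega_{K^*}(s^*s)=\omega_K(\theta(s)\theta(s)^*)\ge0$. ∎

### Step 2. $W_2$ is a pseudometric

For a contraction $K$ on a Hilbert space and vectors $x,y$, define $c_K(x,y)\ge0$ by
$$
\begin{aligned}
c_K(x,y)^2&=\|x\|^2+\|y\|^2-2\operatorname{Re}\langle y,Kx\rangle\\
&=\|Kx-y\|^2+\bigl(\|x\|^2-\|Kx\|^2\bigr).
\end{aligned}
$$
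These two expressions show that
$$
c_1(x,x)=0,\qquad c_K(x,y)=c_{K^*}(y,x),\qquad \|Kx-y\|\le c_K(x,y). \tag{7}
$$

Put $x_\mu=(k_1\Lambda_\mu,\dots,k_n\Lambda_\mu)\in G^n$, and let operators on $G$ act on $G^n$ componentwise. Expanding the squares in (4) gives $I(\omega)=c_K(x_\mu,x_\nu)^2$ for $K=V^*U$. Hence
$$
W_2(\mu,\nu)=\inf_{K\in\mathcal K(\mu,\nu)}c_K(x_\mu,x_\nu)\in[0,\infty). \tag{8}
$$
The Lemma and (7) now give $W_2(\mu,\mu)=0$ and $W_2(\mu,\nu)=W_2(\nu,\mu)$.

For contractions $K,L$ and vectors $x,y,z$, expanding both sides verifies the identity
$$
c_{LK}(x,z)^2=c_K(x,y)^2+c_L(y,z)^2+2\operatorname{Re}\langle y-L^*z,\;Kx-y\rangle. \tag{9}
$$
By (7), we have $\|Kx-y\|\le c_K(x,y)$ and $\|y-L^*z\|\le c_{L^*}(z,y)=c_L(y,z)$. The Cauchy–Schwarz inequality therefore yields
$$
c_{LK}(x,z)\le c_K(x,y)+c_L(y,z).
$$
Apply this to $x_\mu,x_\nu,x_\xi$ and take infima over $K\in\mathcal K(\mu,\nu)$ and $L\in\mathcal K(\nu,\xi)$. Since $LK\in\mathcal K(\mu,\xi)$, formula (8) gives
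$$
W_2(\mu,\xi)\le W_2(\mu,\nu)+W_2(\nu,\xi).
$$

### Step 3. $W_2$ separates points

Suppose that $W_2(\mu,\nu)=0$. Choose plans $\omega_j\in T_\sigma(\mu,\nu)$ with $I(\omega_j)\to0$, and give their GNS data the index $j$. For $a\in A$ define
$$
D_j(a)=\pi_j(a)V_j-V_ja\;:\;G\to H_j .
$$
Then $D_j$ is linear, $D_j(1)=0$, $\|D_j(a)\|\le2\|a\|$, and
$$
D_j(ab)=\pi_j(a)D_j(b)+D_j(a)b. \tag{10}
$$
Since $V_j$ is an isometry with $V_j\Lambda_\nu=\Omega_j$, we also have
$$
I(\omega_j)=\sum_l\|D_j(k_l)\Lambda_\nu\|^2,\qquad
\mu(a)-\nu(a)=\langle\Omega_j,D_j(a)\Lambda_\nu\rangle. \tag{11}
$$

Let
$$
N=\{a\in A:\ \|D_j(a)v\|\to0\text{ for every }v\in G\}.
$$
By (10), $N$ is a unital algebra. By (11), $\mu=\nu$ on $N$. Moreover,
$$
\|D_j(a)\Lambda_\nu\|\to0\quad\Longrightarrow\quad a\in N. \tag{12}
$$
Indeed, (3) gives $D_j(a)b'\Lambda_\nu=\pi_j'(b')D_j(a)\Lambda_\nu$, and this vector has norm at most $\|b'\|\,\|D_j(a)\Lambda_\nu\|$. So $\|D_j(a)v\|\to0$ on the dense subspace $A'\Lambda_\nu$. The uniform bound on $\|D_j(a)\|$ extends this to all of $G$.

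By (11) and (12), every $k_l$ lies in $N$. As the set of generators is closed under adjoints, $N$ contains the unital $*$-algebra that they generate. This algebra is strongly dense in $A$. The vector states $\mu$ and $\nu$ agree on it, so $\mu=\nu$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Closure under adjoints was used only in the last paragraph of Step 3. It therefore suffices to show, in the setting of that step, that $k^*\in N$ for each generator $k=k_l$.

We already know that $k\in N$. Using $\pi_j(k)V_j=V_jk+D_j(k)$, we compute
$$
\begin{aligned}
\|D_j(k^*)\Lambda_\nu\|^2
&=\mu(kk^*)+\nu(kk^*)-2\operatorname{Re}\langle\Omega_j,\pi_j(k)V_jk^*\Lambda_\nu\rangle\\
&=\mu(kk^*)-\nu(kk^*)-2\operatorname{Re}\langle\Omega_j,D_j(k)k^*\Lambda_\nu\rangle\\
&\longrightarrow\ \mu(kk^*)-\nu(kk^*).
\end{aligned}
$$
Thus $W_2(\mu,\nu)=0$ implies $\mu(kk^*)\ge\nu(kk^*)$. By Step 2 we also have $W_2(\nu,\mu)=0$, so the opposite inequality holds as well. The limit above is therefore zero, and $k^*\in N$ by (12). ∎

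**Remark 1 (modularity is needed in Theorem 2).** If the infimum in (4) is taken over all plans, as in [7, §7], the assumption on adjoints cannot be dropped. Let $A\cong B(\ell^2(\mathbb N))$, with the unilateral shift $k$ as its single generator, and let $\nu\in\mathfrak F(A)$. Put
$$
\omega(a\otimes b')=\tfrac12\langle\Lambda_\nu,ab'\Lambda_\nu\rangle+\tfrac12\langle k\Lambda_\nu,ab'k\Lambda_\nu\rangle .
$$
Since $k^*k=1$, this is a plan to $\nu$ from the faithful normal state $\mu(a)=\frac12\nu(a+k^*ak)$. By (5), its contraction satisfies $Kk\Lambda_\mu=k\Lambda_\nu$, so $I(\omega)=1+1-2=0$. However, $\mu(1-kk^*)=\frac12\nu(1-kk^*)>0$, so $\mu\ne\nu$.

**Remark 2 (infinitely many generators).** Duvenhage asks in [7, §7] whether infinite families can be used. The proofs above apply unchanged to a generating sequence with $\sum_l\|k_l\|^2<\infty$, once $G^n$ is replaced by $\ell^2(\mathbb N;G)$. Every von Neumann algebra with separable predual has such a sequence, and hence such a metric on its faithful normal states.
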